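\documentclass{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Bh}{{\mathcal B}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\Af}{{\mathfrak A}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dr}{\mathrm{dr}\,}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newenvironment{para}{\par\medskip\noindent\refstepcounter{para}\thepara\ }{\par}
\newenvironment{ntheorem}{\noindent{\sc Theorem:}\ \itshape}{\par}
\newenvironment{nlemma}{\noindent{\sc Lemma:}\ \itshape}{\par}
\newenvironment{nprop}{\noindent{\sc Proposition:}\ \itshape}{\par}
\newenvironment{ndefn}{\noindent{\sc Definition:}\ \itshape}{\par}
\newenvironment{ncor}{\noindent{\sc Corollary:}\ \itshape}{\par}
\newenvironment{nproof}{\par\smallskip\noindent{\sc Proof:}}{\mbox{}\hfill\rule[-.2ex]{.25em}{1.8ex}\par}

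\begin{document}

\title[Decomposition rank and tracial rank zero]{{\sc A short proof of tracial rank zero for topologically finite-dimensional simple $C^{*}$-algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\setcounter{section}{-1}

\begin{abstract}
We give an elementary proof of Winter's theorem that a separable, simple, unital $C^{*}$-algebra with finite decomposition rank, real rank zero and a compact zero-dimensional space of extremal tracial states has tracial rank zero. The argument makes no use of the condition on the tracial states, so it also yields the general form of the theorem, which was previously obtained by way of $\Zh$-stability. It needs neither strict comparison nor $K$-theory. The main step merges two approximating finite-dimensional subalgebras into one, using the positive and negative parts of a central sequence on which all traces vanish.
\end{abstract}

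\maketitle

\section{Introduction}

\noindent
A simple unital $C^{*}$-algebra has tracial rank zero if it can be approximated by finite-dimensional subalgebras outside a small corner. Lin introduced this property in \cite{Li1}, and proved in \cite{Li2} that the separable nuclear algebras which have it and satisfy the Universal coefficient theorem are classified by ordered $K$-theory. Winter showed that the property follows from conditions on noncommutative covering dimension. By the main theorem of \cite{Wi1} (Theorem 0.2 there), it holds for every separable, simple, unital $A$ with finite decomposition rank and real rank zero whose extremal tracial states form a compact zero-dimensional space $\partial_{e}T(A)$. We give a short proof of this result, in the following stronger form.

\begin{para}\label{main}
\begin{ntheorem}
Every separable, simple, unital $C^{*}$-algebra with finite decomposition rank and real rank zero has tracial rank zero.
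\end{ntheorem}
\end{para}

\medskip\noindent
The statement is known; our contribution is the proof. The argument of \cite{Wi1} first establishes comparison of projections by traces and density of $K_{0}(A)_{+}$ in the positive affine functions on $T(A)$. It then uses the hypothesis on $\partial_{e}T(A)$ to make order zero maps orthogonal, first in trace and then in norm. In \cite{Wi2}, Theorem 4.1, Winter replaced that hypothesis by absorption of the Jiang--Su algebra $\Zh$, still relying on the comparison and density theorems of \cite{Wi1}. Theorem \ref{main} then follows from his theorem that finite decomposition rank implies $\Zh$-stability in the simple, unital, infinite-dimensional case \cite{Wi4}. The generalizations to locally finite decomposition rank \cite{Wi3} and, recently, to finite nuclear algebras \cite{Li3} also take $\Zh$-stability as an input.

\smallskip\noindent
We use none of these results. If $\dr A\le n$, then real rank zero provides $n+1$ approximating finite-dimensional subalgebras whose units add up to at least $\frac12$ (Proposition \ref{cover}). The difficulty is that they overlap. Applying the same proposition in their relative commutants, we obtain a self-adjoint central sequence which has trace zero but is not small in any trace (Proposition \ref{split}). Its positive and negative parts separate any two approximating subalgebras, so that these can be merged into one (Lemma \ref{merge}). After $n$ mergers we have a single subalgebra whose unit has trace at least $\mu$, where $\mu>0$ depends only on $n$. We then repeat the construction in the complementary corner. Comparison is needed only at the very end, and only for projections of very small trace.

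\smallskip\noindent
Several of the ideas are borrowed. Cutting order zero maps down to $*$-homomorphisms by projections goes back to \cite{Wi1}, Lemma 2.4, and the estimate in \ref{cover} is a variant of the multiplicative domain argument of \cite{KW}, Section 3. Proposition \ref{small} is a special case of \cite{Wi1}, Proposition 3.8, and rests on the same idea. Separating the $n+1$ summands by orthogonal central elements, and exhausting the unit by a geometric series, is the strategy of \cite{Wi2}, where the central elements come from $\Zh$. Lemma \ref{matrices} is a version of the known bounds for Kirchberg's covering number (\cite{Ki}; \cite{RT}, Proposition 3.2). Orthogonal elements were extracted from such coverings in \cite{Wi4}, Proposition 3.6, and in \cite{RT}, Lemmas 3.4 and 6.4; the trace zero element of \ref{split} is a shortcut for that construction. All of these steps are proved below. The facts we quote for Theorem \ref{main} are listed in \ref{facts} and \ref{ultra}. We do not treat the $K_{0}$-criterion for real rank zero which is also contained in \cite{Wi1}. Numbered references to \cite{KW}, \cite{RT} and \cite{Wi1}--\cite{Wi4} follow the arXiv versions.

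\section{Decomposition rank and real rank zero}

\noindent
After fixing notation, we turn completely positive approximations into approximating subalgebras. This is the only place where we work with the definition of decomposition rank.

\begin{para}\label{facts}
A separable $C^{*}$-algebra $A$ satisfies $\dr A\le n$ if every finite subset of $A$ can be approximated arbitrarily well by a composition $\varphi\psi$ of completely positive contractive (c.p.c.) maps
\[
A\stackrel{\psi}{\longrightarrow}F=F_{0}\oplus\ldots\oplus F_{n}\stackrel{\varphi}{\longrightarrow}A\, ,
\]
where $F$ is finite-dimensional and each $\varphi|_{F_{j}}$ has order zero, i.e., preserves orthogonality \cite{KW}. Real rank zero means that the self-adjoint elements with finite spectrum are dense among all self-adjoint elements. We use the following standard facts.

\smallskip\noindent
(a) Real rank zero passes to hereditary subalgebras and finite direct sums, and an algebra of real rank zero has an approximate unit of projections (\cite{BP}, Section 2).

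\smallskip\noindent
(b) Decomposition rank does not increase on passing to a hereditary subalgebra (\cite{KW}, Proposition 3.10).

\smallskip\noindent
(c) If $\varphi:F\to A$ is c.p.c.\ of order zero and $h=\varphi(\be_{F})$, there is a $*$-homomorphism $\pi:F\to A^{**}$ such that $\varphi(\,\cdot\,)=h\pi(\,\cdot\,)=\pi(\,\cdot\,)h$ and $\pi(\be_{F})$ is the support projection of $h$ (\cite{WZ}, Theorem 3.3). Since $\varphi(F)\subset\overline{hAh}$, we may regard $\pi$ as a unital map into the multiplier algebra $M(\overline{hAh})$.

\smallskip\noindent
Let $\Af_{n}$ be the class of separable, simple, unital, infinite-dimensional $C^{*}$-algebras $A$ with real rank zero and $\dr A\le n$. A simple unital algebra with a nonzero finite-dimensional corner is a matrix algebra. So by (a) and (b), $\Af_{n}$ is closed under passing to nonzero corners. We write $T(A)$ for the set of tracial states on $A$. In operator inequalities, scalars stand for multiples of the unit.
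\end{para}

\begin{para}\label{good}
Throughout, $G$ denotes a finite set of self-adjoint contractions in $A$.

\smallskip
\begin{ndefn}
A $(G,\varepsilon)$-subalgebra of $A$ is a finite-dimensional $C^{*}$-subalgebra $B$, possibly zero, such that for each $a\in G$ there is a self-adjoint $b\in B$ with $\|\be_{B}a-b\|<\varepsilon$.
\end{ndefn}

\smallskip\noindent
Multiplying $\be_{B}a-b$ on the right by $\be-\be_{B}$ and by $\be_{B}$, and taking its adjoint, we see that
\begin{equation}\label{e-good}
\|\be_{B}a(\be-\be_{B})\|<\varepsilon\, ,\qquad \|\be_{B}a\be_{B}-b\|<\varepsilon\, ,\qquad \|[\be_{B},a]\|<2\varepsilon\, .
\end{equation}
\end{para}

\begin{para}\label{commutant}
Let $D$ be a $C^{*}$-algebra, $F$ a finite-dimensional one, and $\pi:F\to M(D)$ a unital $*$-homomorphism. Choose a minimal projection $e_{i}$ in each matrix block of $F$. Then $y\mapsto(\pi(e_{i})y)_{i}$ is an isomorphism
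\begin{equation}\label{e-commutant}
D\cap\pi(F)'\;\cong\;\bigoplus\nolimits_{i}\pi(e_{i})D\pi(e_{i})\, .
\end{equation}

\begin{nlemma}
If $D$ has real rank zero, then for every positive contraction $y\in D\cap\pi(F)'$ and every $t>0$ there is a projection $q\in D\cap\pi(F)'$ with $tq\le y\le q+2t$.
\end{nlemma}

\begin{nproof}
By (\ref{e-commutant}) and \ref{facts}(a), the hereditary subalgebra of $D\cap\pi(F)'$ generated by $z=(y-t)_{+}$ contains a projection $q$ with $\|z-qzq\|\le t$. Then $q\le\chi_{(t,\infty)}(y)\le y/t$ and $y\le z+t\le qzq+2t\le q+2t$.
\end{nproof}
\end{para}

\begin{para}\label{cover}
\begin{nprop}
Let $A\in\Af_{n}$. For any $G$ and $\varepsilon>0$ there are $(G,\varepsilon)$-subalgebras $B_{0},\ldots,B_{n}$ of $A$ with $\sum_{j}\be_{B_{j}}\ge\frac12$.
\end{nprop}

\begin{nproof}
Put $t=\frac{1}{8(n+1)}$ and choose $0<\eta\le\frac14$ with $3\eta<t\varepsilon^{2}$. Take $(F,\psi,\varphi)$ as in \ref{facts} such that $\varphi\psi$ moves $\be$, $a$ and $a^{2}$ by less than $\eta$ for all $a\in G$. Let $\psi_{j}$ be the components of $\psi$, and write $\varphi|_{F_{j}}=h_{j}\pi_{j}(\,\cdot\,)$ as in \ref{facts}(c). Lemma \ref{commutant} gives projections $p_{j}\in\overline{h_{j}Ah_{j}}\cap\pi_{j}(F_{j})'$ with $tp_{j}\le h_{j}\le p_{j}+2t$. Then $B_{j}:=p_{j}\pi_{j}(F_{j})$ is a finite-dimensional subalgebra of $A$ with unit $p_{j}$, and
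\[
\textstyle\sum_{j}p_{j}\ge\varphi(\be_{F})-\frac14\ge\varphi\psi(\be)-\frac14\ge\frac12\, .
\]
For $a\in G$, consider the self-adjoint elements $y_{j}=a-\pi_{j}\psi_{j}(a)\in A^{**}$. Since $\psi(a)^{2}\le\psi(a^{2})$ and $\varphi(\be_{F})\le\be$,
\begin{align*}
\textstyle\sum_{j}y_{j}h_{j}y_{j}&=a\varphi(\be_{F})a-a\,\varphi\psi(a)-\varphi\psi(a)\,a+\varphi(\psi(a)^{2})\\
&\le a^{2}-a\,\varphi\psi(a)-\varphi\psi(a)\,a+\varphi\psi(a^{2})\;\le\;3\eta\, .
\end{align*}
Hence $t\|p_{j}y_{j}\|^{2}\le\|y_{j}h_{j}y_{j}\|\le3\eta<t\varepsilon^{2}$. In other words, $p_{j}a$ is within $\varepsilon$ of the self-adjoint element $p_{j}\pi_{j}\psi_{j}(a)\in B_{j}$.
\end{nproof}
\end{para}

\begin{para}\label{ultra}
Fix a free ultrafilter $\omega$ on $\N$; ``almost all $k$'' will refer to $\omega$. We regard $A$, and the ultraproduct $\prod_{\omega}B_{k}$ of any sequence of subalgebras $B_{k}\subset A$, as subalgebras of the norm ultrapower $A_{\omega}$. Tracial states $\tau_{k}$ on $B_{k}$, given for almost all $k$, induce a tracial state $\lim_{\omega}\tau_{k}$ on $\prod_{\omega}B_{k}$. The relations for matrix units are stable (\cite{Lo}, Chapter 14), so any $*$-homomorphism from a finite-dimensional algebra to $\prod_{\omega}B_{k}$ lifts to a sequence of $*$-homomorphisms; in particular, projections lift. If $A$ has real rank zero, then so has $A_{\omega}$: approximate the entries of a bounded self-adjoint sequence by elements with spectrum in $\delta\Z$, for a fixed small $\delta>0$.
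\end{para}

\begin{para}\label{limit}
Let $A\in\Af_{n}$. Choose finite sets $G_{1}\subset G_{2}\subset\ldots$ whose union is dense in the self-adjoint part of the unit ball. By \ref{cover} there are $(G_{k},\frac1k)$-subalgebras $B_{0,k},\ldots,B_{n,k}$ whose units $p_{j,k}$ satisfy $\sum_{j}p_{j,k}\ge\frac12$. Put $\Bh_{j}=\prod_{\omega}B_{j,k}\subset A_{\omega}$, and let $p_{j}$ be its unit. Then
\[
\textstyle p_{j}\in A_{\omega}\cap A'\, ,\qquad p_{j}A\subset\Bh_{j}\, ,\qquad\sum_{j}p_{j}\ge\frac12\, .
\]
Thus $a\mapsto p_{j}a$ is a unital $*$-homomorphism $\kappa_{j}:A\to\Bh_{j}$. We keep this notation in \ref{small} and \ref{matrices}.
\end{para}

\section{Comparison}

\noindent
The following weak form of comparison is all that the definition of tracial rank zero requires.

\begin{para}\label{small}
\begin{nprop}
Let $A\in\Af_{n}$ and $0\neq a\in A_{+}$. There is $\beta>0$ such that every projection $e\in A$ with $\tau(e)<\beta$ for all $\tau\in T(A)$ is Murray--von Neumann equivalent to a projection in $\overline{aAa}$.
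\end{nprop}

\begin{nproof}
The algebra $\overline{aAa}$ contains a nonzero projection, and no nonzero projection is minimal, since its corner is infinite-dimensional and has real rank zero. So $\overline{aAa}$ contains pairwise orthogonal nonzero projections $d_{0},\ldots,d_{n}$. By simplicity there is $\beta>0$ with $\tau(d_{j})\ge\beta$ for all $j$ and all $\tau\in T(A)$. Let $e$ be as in the statement.

Fix $j$, and lift $p_{j}e$ and $p_{j}d_{j}$ to projections $f_{k},g_{k}\in B_{j,k}$. Then $f_{k}\preceq g_{k}$ in $B_{j,k}$ for almost all $k$. Otherwise, for almost all $k$, the normalized trace $\tau_{k}$ of some block of $B_{j,k}$ satisfies $\tau_{k}(f_{k})>\tau_{k}(g_{k})$, and then $\tau=(\lim_{\omega}\tau_{k})\circ\kappa_{j}\in T(A)$ satisfies $\tau(e)\ge\tau(d_{j})\ge\beta$. So there is $v_{j}\in\Bh_{j}$ with $v_{j}^{*}v_{j}=p_{j}e$ and $v_{j}v_{j}^{*}\le p_{j}d_{j}\le d_{j}$.

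Put $v=\sum_{j}v_{j}$ and $d=\sum_{j}d_{j}$. Then $v=dve$, and since the $d_{j}$ are orthogonal, $v^{*}v=\sum_{j}p_{j}e\ge\frac12e$. Represent $v$ by a sequence in $dAe$. For some entry $w$ of this sequence, $w^{*}w$ is invertible in $eAe$. Now $u=w(w^{*}w)^{-1/2}$ satisfies $u^{*}u=e$ and $uu^{*}\le d\in\overline{aAa}$.
\end{nproof}
\end{para}

\section{Central orthogonalization}

\noindent
In this section we construct two orthogonal central sequences which are large in every trace. With their help we replace the $n+1$ subalgebras of Proposition \ref{cover} by a single one.

\begin{para}\label{matrices}
\begin{nlemma}
Let $A\in\Af_{n}$ and $N\ge1$.

\noindent
{\rm(i)} There are $2(n+1)$ $*$-homomorphisms $\varrho_{i}:M_{N}\to A$ with $\sum_{i}\varrho_{i}(\be)\ge\frac12$.

\noindent
{\rm(ii)} There are $2(n+1)^{2}$ $*$-homomorphisms $\varrho_{i}:M_{N}\to A_{\omega}\cap A'$ with $\sum_{i}\varrho_{i}(\be)\ge\frac14$.
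\end{nlemma}

\begin{nproof}
(i) If, for some fixed $j$ and $r$, almost all $B_{j,k}$ had a block $M_{r}$, we would obtain a unital $*$-homomorphism $A\to\Bh_{j}\to M_{r}$. This is impossible, as $A$ is simple and infinite-dimensional. So there is $k$ such that all blocks of $B_{0,k},\ldots,B_{n,k}$ have size at least $N$. In such a block $M_{r}$, the upper left and the lower right corner of size $N\lfloor r/N\rfloor>r/2$ each contain a unital copy of $M_{N}$, and their units add up to at least $\be_{M_{r}}$. Taking direct sums over the blocks, we get for each $j$ two $*$-homomorphisms $M_{N}\to B_{j,k}$ whose values at $\be$ add up to at least $p_{j,k}$.

(ii) By (\ref{e-commutant}), $p_{j,k}Ap_{j,k}\cap B_{j,k}'$ is a finite direct sum of corners of $A$. Applying (i) to each summand gives $2(n+1)$ $*$-homomorphisms from $M_{N}$ to this algebra whose values at $\be$ add up to at least $\frac12p_{j,k}$. Letting $k\to\omega$, we get $2(n+1)$ $*$-homomorphisms $M_{N}\to p_{j}A_{\omega}p_{j}\cap\Bh_{j}'$ whose values at $\be$ add up to at least $\frac12p_{j}$. Their images commute with $A$, because $za=z(p_{j}a)=(p_{j}a)z=az$ for $z\in p_{j}A_{\omega}p_{j}\cap\Bh_{j}'$ and $a\in A$. Now collect these maps for $j=0,\ldots,n$.
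\end{nproof}
\end{para}

\begin{para}\label{split}
From now on, put $m=2(n+1)^{2}$ and $\gamma=1/(16m^{3})$.

\smallskip
\begin{nprop}
Let $A\in\Af_{n}$. There are orthogonal positive contractions $x_{1},x_{2}\in A_{\omega}\cap A'$ such that $\sigma(x_{1})=\sigma(x_{2})\ge\gamma\,\sigma(\be)$ for every positive tracial functional $\sigma$ on $A_{\omega}\cap A'$.
\end{nprop}

\begin{nproof}
Take $\varrho_{1},\ldots,\varrho_{m}$ from \ref{matrices}(ii) with $N=2m$. Put $f_{i}=\varrho_{i}(e_{11})$ and
\[
x=\frac1m\sum_{i=1}^{m}\Bigl(f_{i}-\frac1N\varrho_{i}(\be)\Bigr)\, .
\]
This is a self-adjoint contraction; let $x_{1}$ and $x_{2}$ be its positive and negative parts. Since $\sigma(f_{i})=\frac1N\sigma(\varrho_{i}(\be))$, we have $\sigma(x)=0$, that is, $\sigma(x_{1})=\sigma(x_{2})$. For each $i$ we also have $mx\ge f_{i}-\frac{m}{N}=f_{i}-\frac12$, whence
\[
m\,\sigma(x_{1})\ge m\,\sigma(f_{i}x_{1}f_{i})\ge m\,\sigma(f_{i}xf_{i})\ge\frac12\sigma(f_{i})=\frac{1}{4m}\sigma(\varrho_{i}(\be))\, .
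\]
Summing over $i$ gives $m^{2}\sigma(x_{1})\ge\frac{1}{16m}\sigma(\be)$.
\end{nproof}
\end{para}

\begin{para}\label{merge}
\begin{nlemma}
Let $A\in\Af_{n}$, and let $B_{1}$ and $B_{2}$ be $(G,\varepsilon)$-subalgebras of $A$ with units $e_{1}$ and $e_{2}$. Then there is a $(G,2\varepsilon)$-subalgebra $B$ of $A$ with
\[
\tau(\be_{B})\ge\frac{\gamma}{3}\,\tau(e_{1}+e_{2})\qquad\forall\,\tau\in T(A)\, .
\]
\end{nlemma}

\begin{nproof}
We may assume $e_{1}+e_{2}\neq0$. Let $x_{1},x_{2}$ be as in \ref{split}. The positive contraction $x_{i}e_{i}$ lies in $e_{i}A_{\omega}e_{i}\cap B_{i}'$. So Lemma \ref{commutant}, with $D=e_{i}A_{\omega}e_{i}$ and $t=\gamma/4$, yields a projection $q_{i}\in e_{i}A_{\omega}e_{i}\cap B_{i}'$ with
\[
\frac{\gamma}{4}q_{i}\le x_{i}e_{i}\le q_{i}+\frac{\gamma}{2}e_{i}\, .
\]
Since $x_{1}x_{2}=0$, the first inequality shows that $q_{1}q_{2}=0$. Therefore
\[
\theta:B_{1}\oplus B_{2}\to A_{\omega}\, ,\qquad\theta(b_{1},b_{2})=q_{1}b_{1}+q_{2}b_{2}\, ,
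\]
is a $*$-homomorphism. Lift it to $*$-homomorphisms $\theta_{k}:B_{1}\oplus B_{2}\to A$. We show that the image of some $\theta_{k}$ will do for $B$.

For $a\in G$, choose self-adjoint $b_{i}\in B_{i}$ with $\|e_{i}a-b_{i}\|<\varepsilon$. Then
\[
\|\theta(\be)a-\theta(b_{1},b_{2})\|=\|q_{1}(e_{1}a-b_{1})+q_{2}(e_{2}a-b_{2})\|<2\varepsilon\, ,
\]
so the image of $\theta_{k}$ is a $(G,2\varepsilon)$-subalgebra for almost all $k$.

Suppose that for almost all $k$ there is $\tau_{k}\in T(A)$ with $\tau_{k}(\theta_{k}(\be))<\frac{\gamma}{3}\tau_{k}(e_{1}+e_{2})$, and let $\tau=\lim_{\omega}\tau_{k}$. As $\tau(\,\cdot\,e_{i})$ is a positive tracial functional on $A_{\omega}\cap A'$, Proposition \ref{split} gives $\tau(q_{i})\ge\tau(x_{i}e_{i})-\frac{\gamma}{2}\tau(e_{i})\ge\frac{\gamma}{2}\tau(e_{i})$. Hence
\[
\frac{\gamma}{2}\tau(e_{1}+e_{2})\le\tau(\theta(\be))\le\frac{\gamma}{3}\tau(e_{1}+e_{2})\, .
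\]
But $\tau(e_{1}+e_{2})>0$, since $A$ is simple. This contradiction shows that the trace estimate also holds for almost all $k$.
\end{nproof}
\end{para}

\begin{para}\label{portion}
\begin{ncor}
Put $\mu=\frac12(\gamma/3)^{n}$. For any $A\in\Af_{n}$, any $G$ and any $\varepsilon>0$, there is a $(G,\varepsilon)$-subalgebra $C$ of $A$ with $\tau(\be_{C})\ge\mu$ for all $\tau\in T(A)$.
\end{ncor}

\begin{nproof}
Take $(G,2^{-n}\varepsilon)$-subalgebras $B_{0},\ldots,B_{n}$ from \ref{cover}. Put $C_{0}=B_{0}$, and obtain $C_{j}$ by applying \ref{merge} to $C_{j-1}$ and $B_{j}$. By induction, $C_{j}$ is a $(G,2^{j-n}\varepsilon)$-subalgebra with $\tau(\be_{C_{j}})\ge(\gamma/3)^{j}\sum_{i\le j}\tau(\be_{B_{i}})$ for all $\tau\in T(A)$. Take $C=C_{n}$.
\end{nproof}
\end{para}

\section{Tracial approximations}

\noindent
The constant $\mu$ is the same for all corners of $A$, so Corollary \ref{portion} can be iterated. This finishes the proof of the main theorem; we close with its consequences.

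\begin{para}\label{d-tr}
Following \cite{Li1}, a simple unital $C^{*}$-algebra $A$ has tracial rank zero if, for every finite set $G\subset A$, every $\varepsilon>0$ and every $0\neq a\in A_{+}$, there is a finite-dimensional $C^{*}$-subalgebra $B\subset A$ such that

\smallskip\noindent
(i) $\|[\be_{B},g]\|<\varepsilon$ and $\dist(\be_{B}g\be_{B},B)<\varepsilon$ for all $g\in G$,

\noindent
(ii) $\be-\be_{B}$ is equivalent, in the sense of Murray and von Neumann, to a projection in $\overline{aAa}$.

\smallskip\noindent
By linearity it is enough to consider sets $G$ of self-adjoint contractions.
\end{para}

\begin{para}\label{proof}
{\sc Proof of Theorem \ref{main}:}
If $A$ is finite-dimensional, take $B=A$. Otherwise $A\in\Af_{n}$ for some $n$. We prove the following by induction on $k\ge0$.

\smallskip\noindent
{\it For any $G$ and $\varepsilon>0$ there is a $(G,\varepsilon)$-subalgebra $B$ of $A$ with $\tau(\be-\be_{B})\le(1-\mu)^{k}$ for all $\tau\in T(A)$.}

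\smallskip
For $k=0$ take $B=0$. For the step from $k$ to $k+1$, let $B$ be a $(G,\varepsilon/3)$-subalgebra satisfying the estimate for $k$, and put $e=\be-\be_{B}$. If $e=0$, we are done. Otherwise $eAe\in\Af_{n}$, and each $\tau\in T(A)$ restricts to a multiple of a tracial state on $eAe$. So \ref{portion} gives an $(eGe,\varepsilon/3)$-subalgebra $C$ of $eAe$ with $\tau(\be_{C})\ge\mu\,\tau(e)$ for all $\tau\in T(A)$. The unit of $B\oplus C\subset A$ then satisfies
\[
\tau(\be-\be_{B}-\be_{C})\le(1-\mu)\tau(e)\le(1-\mu)^{k+1}\, .
\]
For $g\in G$, choose self-adjoint $b\in B$ and $c\in C$ within $\varepsilon/3$ of $\be_{B}g$ and $\be_{C}ege$, respectively. Then
\[
(\be_{B}+\be_{C})g-(b+c)=(\be_{B}g-b)+(\be_{C}ege-c)+\be_{C}eg\be_{B}\, .
\]
All three terms on the right have norm less than $\varepsilon/3$, the last one by (\ref{e-good}). So $B\oplus C$ is a $(G,\varepsilon)$-subalgebra, and the induction is complete.

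Now let $G$, $\varepsilon$ and $a$ be as in \ref{d-tr}. Take $\beta$ from Proposition \ref{small} and choose $k$ with $(1-\mu)^{k}<\beta$. We have just shown that there is a $(G,\varepsilon/2)$-subalgebra $B$ with $\tau(\be-\be_{B})<\beta$ for all $\tau\in T(A)$. It satisfies \ref{d-tr}(i) by (\ref{e-good}), and \ref{d-tr}(ii) by the choice of $\beta$.
\mbox{}\hfill\rule[-.2ex]{.25em}{1.8ex}
\end{para}

\begin{para}\label{classification}
As in \cite{Wi1}, the theorem combines with Lin's results. Note that weak unperforation of $K_{0}$ now comes out as a consequence.

\smallskip
\begin{ncor}
Let $A$ be a separable, simple, unital $C^{*}$-algebra with finite decomposition rank and real rank zero. Then $A$ has stable rank one and $K_{0}(A)$ is weakly unperforated. Among such algebras, those satisfying the Universal coefficient theorem are determined up to isomorphism by $(K_{0}(A),K_{0}(A)_{+},[\be_{A}],K_{1}(A))$.
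\end{ncor}

\begin{nproof}
The algebra $A$ is nuclear, and it has tracial rank zero by Theorem \ref{main}. For separable, simple, unital algebras of tracial rank zero, the first assertion is proved in \cite{Li1}; for the nuclear ones, the second is the main theorem of \cite{Li2}.
\end{nproof}
\end{para}

\end{document}
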